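\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The eigenvalue one property in arbitrary dimension]
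{The eigenvalue one property of finite groups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiss and Lutowski established the eigenvalue one property for irreducible real
representations of finite groups of odd degree. We treat absolutely irreducible
real representations of any degree $d$. For quasisimple groups the property
always holds. For arbitrary groups it holds for every coset whose order $e$ is
prime to all $2^k+1$ with $k\geq1$ and $2^{k+1}\mid d$. This condition is optimal
for all $d$ and all even $e$. For odd $e$ we find the optimal condition in terms
of $e$ and the $2$-part of $d$.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how far the theorem of Hiss and Lutowski \cite{HL1,HL2}
extends to even dimensions. Let $V$ be a real vector space of dimension $d$, let
$G\leq\GL(V)$ be a non-trivial, finite, absolutely irreducible group, and let
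$n\in\GL(V)$ be an element of finite order normalizing $G$. One says that
$(G,V,n)$ has the \emph{$E1$-property} if some element of $Gn$ has eigenvalue $1$.
By \cite[Theorem~1.1.5]{HL1}, whose proof is completed in \cite{HL2}, this holds
whenever $d$ is odd. For odd $d$, irreducible groups are absolutely irreducible.
For even $d$ this has to be assumed, as otherwise a root of unity of large prime
order in $\End_G(V)$ is a counterexample.

With $(G,V,n)$ as above, we prove the following results.

\begin{main}\label{A}
If $G$ is quasisimple, then $(G,V,n)$ has the $E1$-property.
\end{main}

\begin{main}\label{B}
Let $e$ be a positive integer with $n^e\in G$. Then $(G,V,n)$ has the
$E1$-property under each of the following conditions.

{\rm (a)} We have $\gcd(e,2^k+1)=1$ for all $k\geq1$ with $2^{k+1}\mid d$.

{\rm (b)} The integer $e$ is odd, and for all $k\geq1$ with $2^{k+1}\mid d$, some
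prime divisor of $2^k+1$ does not divide $e$.
\end{main}

\begin{main}\label{Csharp}
Let $d,e,k$ be positive integers with $2^{k+1}\mid d$. In each of the following
cases there is a triple $(G,V,n)$ of dimension $d$ with $n^e\in G$ which does not
have the $E1$-property.

{\rm (a)} The integer $e$ is even and $\gcd(e,2^k+1)>1$.

{\rm (b)} Every prime divisor of $2^k+1$ divides $e$, and $\gcd(d,2^k+1)=1$.
\end{main}

So for even $e$, the triples of dimension $d$ with $n^e\in G$ all have the
$E1$-property if and only if condition (a) of Theorem~\ref{B} holds. For odd $e$,
condition (b) is the weakest possible one involving only $e$ and the $2$-part of
$d$. We do not determine the exact influence of the odd part of $d$ in that case.

For example, the $E1$-property holds if $4\nmid d$, and if $8\nmid d$ and
$3\nmid e$. It holds in every dimension if $2$ has odd order modulo each odd prime
divisor of $e$. If $e$ is a power of a prime $r$, it can fail only if $r$ is a
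Fermat prime and $2(r-1)\mid d$.

The odd-dimensional case was conjectured by Dekimpe, De Rock and Penninckx
\cite{DDRP}, and proved for solvable integral matrix groups by Lutowski and
Szczepa\'nski \cite{LS}. Its motivation is the criterion
\cite[Theorem~4.7]{DDRP}, restated in \cite[Theorem~1.1.1]{HL1}. That criterion is
the following corollary, with the last hypothesis replaced by the $E1$-property for
all $n\in N_{\GL_d(\mathbb Z)}(G)$.

\begin{cor}
Let $\gamma$ be the holonomy representation of a closed flat manifold $M$. Let
$\rho$ be a non-trivial, absolutely irreducible $\mathbb Z$-subrepresentation of
$\gamma$ of degree $d$ and of multiplicity one over $\mathbb Q$, with image $G$.
Suppose that every $\mathbb Q$-subrepresentation of $\gamma$ whose image is
conjugate to $G$ is equivalent to $\rho$. Let $e$ be the exponent of
$N_{\GL_d(\mathbb Z)}(G)/G$. If $G$ is quasisimple, or if $(d,e)$ satisfies one of
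the conditions of Theorem~{\rm\ref{B}}, then $M$ is an $R_\infty$-manifold.
\end{cor}

The proof in \cite{HL1,HL2} starts from a description of the real characters of odd
degree of the simple groups. Our arguments do not need to know which character is
afforded by $V$. We admit antilinear elements $n$, which makes Clifford theory work
in even dimensions, and we replace the parity of $d$ by that of
$\dim\End_G(V)=1$. We use the classification of the finite simple groups, but no
result of \cite{HL1,HL2} and no computer calculation. In particular, we obtain a
short new proof of the odd-dimensional theorem.

Several ideas come from earlier work. The treatment of imprimitive and tensor
induced modules follows \cite[Section~3]{HL1} and \cite{LS}. Real linear characters
of unipotent subgroups are used in \cite[Section~3]{HL2}, and our trace estimates
are a local form of the large degree method of \cite{HL1}. The role of extraspecial
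$2$-groups and of the numbers $2^k+1$ goes back to Hall and Higman \cite{HH}.

The article is organized as follows. Section~2 contains general lemmas. Section~3
develops the parity argument, which settles the cosets of $2$-power order without
the classification. Section~4 sets up the groups of Lie type, and Sections~5 and~6
prove Theorem~\ref{A} in odd and even characteristic. Theorems~\ref{B}
and~\ref{Csharp} are proved in Sections~7 and~8.

\section{General preliminaries}

A \emph{fixed vector} is always non-zero. We write $y_2$ and $y_{2'}$ for the
$2$-part and the $2'$-part of an element $y$ of finite order.

\begin{defn}
Let $\K\in\{\R,\C\}$. A \emph{triple} $(G,V,n)$ over $\K$ consists of a
finite-dimensional inner product space $V$ over $\K$, a finite absolutely
irreducible group $G$ of linear isometries of $V$, and an isometry $n$ normalizing
$G$. If $\K=\R$, we require that $n$ be linear and $G\neq1$. If $\K=\C$, we
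require that $n$ be \emph{antilinear}. The triple has the \emph{$E1$-property} if
some element of $Gn$ has a fixed vector.
\end{defn}

The triples of the introduction become real triples after choosing an invariant
inner product. Groups acting unfaithfully are tacitly replaced by their images.
Given a triple, we put $H:=\langle G,n\rangle$.

\begin{lem}\label{basic}
{\rm (a)} Let $(G,V,n)$ be a triple. A linear power of $n$ which centralizes $G$
equals $\pm1$. In particular, $H$ is finite.

{\rm (b)} Let $y$ be an antilinear isometry of a complex space $V$. If $y^2$ has a
fixed vector, or if $\dim_\C V$ is odd, then $y$ has a fixed vector.

{\rm (c)} Let $N$ be a group of linear isometries acting on $V$ as a multiple of an
absolutely irreducible module $W$, so that $V=W\otimes M$ with $N$ trivial on $M$.
Every linear or antilinear isometry $h$ normalizing $N$ has the form
$h_W\otimes h_M$, with isometries of the same kind which are unique up to scalars.
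\end{lem}
\begin{proof}
(a) Such a power is a scalar commuting with $n$, and hence is real.

(b) On the fixed space of $y^2$, the map $y$ is an antilinear involution, which
gives the first claim. In general, $y$ interchanges the eigenspaces of $y^2$ for
$\zeta$ and $\bar\zeta$, and is a quaternionic structure on the eigenspace for
$-1$. So the fixed space of $y^2$ has even codimension.

(c) This follows from Schur's lemma.
\end{proof}

The group $H$ acts linearly on $V_\C:=\C\otimes_\R V$, and an element has a fixed
vector in $V$ if and only if it has one in $V_\C$. A \emph{weight} of an abelian
subgroup $X\leq G$ is a linear character $\lambda$ of $X$ whose homogeneous
component $V_\lambda\leq V_\C$ is non-zero.

\begin{lem}\label{orbit}
Let $y\in H$ normalize $X$, and let $\lambda$ be a weight of $X$ whose
$\langle y\rangle$-orbit has length $\ell$.

{\rm (a)} If $y^\ell$ has a fixed vector in $V_\lambda$, then $y$ has a fixed vector
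in $\sum_i y^iV_\lambda$.

{\rm (b)} Suppose that $X$ is an elementary abelian $2$-group and that the orbit of
$\lambda$ is linearly independent over $\F_2$. If $y^{2\ell}$ has a fixed vector in
$V_\lambda$, then some element of $Xy$ has a fixed vector.
\end{lem}
\begin{proof}
(a) If $y^\ell$ fixes $v\in V_\lambda$, take $v+yv+\dots+y^{\ell-1}v$.

(b) Let $\Lambda\neq1$ be the product of the characters in the orbit. For $u\in X$,
the element $(uy)^\ell$ acts on $V_\lambda$ as $\Lambda(u)y^\ell$. As $y^\ell$ has
eigenvalue $1$ or $-1$ there, (a) applies to a suitable $uy$.
\end{proof}

The following estimate is well known from the theory of Weil representations; cf.\
\cite{Howe}.

\begin{lem}\label{trace}
Let $Q$ be a finite group, $X\leq Z(Q)$, and $W$ an irreducible $\C Q$-module with
$(\dim W)^2=|Q/X|$. Let $g$ be an isometry of a multiple $W'$ of $W$, linear and
compatible with an automorphism of $Q$ that centralizes $X$. Then
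$$|\tr(g)|\leq\bigl(|C_{Q/X}(g)|/|Q/X|\bigr)^{1/2}\dim W'.$$
\end{lem}
\begin{proof}
Write $g=g_W\otimes g_M$. Representatives of $Q/X$ form a basis of $\End(W)$, which
conjugation by $g_W$ permutes up to roots of unity. Hence
$|\tr(g_W)|^2\leq|C_{Q/X}(g)|$, while $|\tr(g_M)|\leq\dim M$.
\end{proof}

\section{The elementary cases}

In this section we derive a criterion for the $E1$-property in terms of subgroups
of odd order.

\begin{lem}\label{descent}
Let $(B,W,y)$ be a triple, and let $O\leq B$ be a normal subgroup of
$\langle B,y\rangle$ of odd order and $2$-power index. Then there is $y'\in By$
such that every element of $Oy'$ has a fixed vector.
\end{lem}
\begin{proof}
We use induction on $[B:O]$. A group of odd order has no non-trivial real
irreducible character. So if $B=O$, then $\K=\C$ and $\dim W$ is odd, and
Lemma~\ref{basic}(b) applies.

Otherwise there is a $y$-stable subgroup $B_1\geq O$ of index $2$ in $B$. Put
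$D:=\End_{\K B_1}(W)$. By Clifford theory, either $D=\K$, or $B/B_1$ acts
non-trivially on $D$ and $D\cong\K\times\K$ or $(\K,D)=(\R,\C)$.

If $D=\K$, apply induction to $(B_1,W,y)$. This is a triple unless $\K=\R$ and
$B=\{\pm1\}$, in which case $O=1$ and $1\in By$. If $D\cong\K\times\K$, then $B$
interchanges the two irreducible $B_1$-summands of $W$, which are therefore
non-trivial. Some element of $By$ stabilizes them, and we apply induction to one
summand. If $(\K,D)=(\R,\C)$, some $y_1\in By$ is antilinear for the complex
structure $D$, and we apply induction to the complex triple $(B_1,W,y_1)$.
\end{proof}

\begin{prp}\label{criterion}
Let $(G,V,n)$ be a triple. Suppose that whenever a $2$-subgroup $P\leq H$
normalizes a cyclic subgroup $C\leq G$ of odd order, there is a subgroup $O\leq H$
of odd order which is normalized by $P$, contains $C$, and meets $Gn_{2'}$. Then
$(G,V,n)$ has the $E1$-property.
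\end{prp}
\begin{proof}
Let $\chi$ be the character of $V$, defined on the $\K$-linear elements of $H$. We
define an $\R H$-module $E$. If $\K=\C$, let $E$ be the space of Hermitian operators
on $V$, with $H$ acting by conjugation. If $\K=\R$, let $E:=\End(V)\oplus V$. For
$A\leq G$, the dimension of $E^A$ equals $\langle\chi_A,\chi_A\rangle$,
respectively $\langle\chi_A,\chi_A\rangle+\langle\chi_A,1_A\rangle$. In particular,
$E^G$ is spanned by the identity.

Put $H_2:=G\langle n_2\rangle$. By Solomon's induction theorem
\cite[Theorem~8.10]{Is}, we have $m1_{H_2}=\sum_Ra_R\Ind_R^{H_2}(1_R)$ with $m$ odd
and $a_R\in\mathbb Z$, where each $R$ has a cyclic normal $2$-complement. Multiply
by the character of $E$ and average over $Gn_2$. Frobenius reciprocity gives
$$m=\sum_{R\cap Gn_2\neq\emptyset}a_R\tr\bigl(y_R\mid E^{R\cap G}\bigr),$$
where $y_R\in R\cap Gn_2$ may be chosen to be a $2$-element. Modulo a prime ideal
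above $2$, each trace is congruent to $\dim E^{R\cap G}$. So this dimension is odd
for some $R$. Write $R=C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group
containing $y:=y_R$. Then $A:=R\cap G=CP_0$, where $P_0:=P\cap G$.

Consider the $\vartheta\in\Irr(A)$ of odd multiplicity in $\chi$, omitting $1_A$ if
$\K=\R$. Their number is odd. Let $\Pi$ be the $2$-group of operations on characters
generated by $\vartheta\mapsto\ol{{}^y\vartheta}$ if $\K=\C$, and by
$\vartheta\mapsto{}^y\vartheta$ and $\vartheta\mapsto\ol\vartheta$ if $\K=\R$. As
$\Pi$ fixes $\chi$, it fixes one of these $\vartheta$.

Let $O$ be as in the hypothesis and put $B:=OP_0$, a $y$-stable group of linear
maps containing $A$. The sum
$$\langle\chi_A,\vartheta\rangle=\sum_{\xi\in\Irr(B)}
\langle\chi_B,\xi\rangle\langle\xi_A,\vartheta\rangle$$
is odd, so some $\Pi$-fixed $\xi$ contributes an odd term. If $\K=\R$, then $\xi$ is
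non-trivial and real, and has odd multiplicity in a real representation. Hence it is
afforded by a real module. In both cases, the $\xi$-homogeneous component of $V$ is
$y$-stable and of the form $W\otimes M$ with $\dim M$ odd. Write
$y=y_W\otimes y_M$ on it. As $y_M$ stabilizes a line, $V$ has a $y$-stable
$B$-submodule isomorphic to $W$.

By Lemma~\ref{descent}, there is $y'\in P_0y\subseteq Gn_2$ such that all elements
of $Oy'$ have a fixed vector. Since $O$ meets $Gn_{2'}$, the coset $Oy'$ meets $Gn$.
\end{proof}

\begin{cor}\label{twopower}
A triple $(G,V,n)$ has the $E1$-property if $H/G$ is a $2$-group.
\end{cor}
\begin{proof}
Take $O=C$ in Proposition~\ref{criterion}.
\end{proof}

\section{Preliminaries for the quasisimple groups}

This section and the next two prove the following extension of Theorem~\ref{A}.

\begin{thm}\label{quasi}
Let $(G,V,n)$ be a triple with $G$ quasisimple, and let $\nu$ be the automorphism of
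$S:=G/Z(G)$ induced by $n$. If $\K=\C$, assume that the order of $\nu$ in $\Out(S)$
is prime to $3$. Then $(G,V,n)$ has the $E1$-property.
\end{thm}

We may replace $n$ by any element of $Gn$, and we may change the identification of
$G/Z(G)$ with $S$. So only the conjugacy class of $\nu$ in $\Out(S)$ matters. Recall
also that $\Aut(G)$ embeds into $\Aut(S)$. By Lemma~\ref{basic}(a) and
Corollary~\ref{twopower}, \emph{we assume until the end of Section~{\rm 6} that the
order of $\nu$ in $\Out(S)$ is not a power of $2$}. This excludes the alternating
and sporadic groups and the Tits group.

\subsection{The $\sigma$-setup}\label{setup}
By the classification, $S=O^{p'}(\ol G^\sigma)$, where $\ol G$ is a simple adjoint
algebraic group in characteristic $p$ and $\sigma$ is a standard Steinberg morphism.
If $p=2$, we use type $C_r$ in place of $B_r$. Let $\varphi$ be the standard
Frobenius morphism, $x_\alpha(c)\mapsto x_\alpha(c^p)$.

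We use the following facts from \cite[Sections~1.15 and~2.5]{GLS}. Let
$\Aut_1(\ol G)$ be the group generated by the inner automorphisms, $\varphi$, and
the standard graph automorphisms, including the exceptional ones. Then $\varphi$ is
central modulo the inner automorphisms, and
$$\Aut(S)=C_{\Aut_1(\ol G)}(\sigma)/\langle\sigma\rangle.$$
Thus $\Aut(S)$ permutes the closed $\sigma$-stable subgroups of $\ol G$. We have
$\nu\in\ol G^\sigma\mu$, where $\mu$ is a product of standard field and graph
automorphisms. The subgroup $\ol G^\sigma\langle\varphi\rangle$ has index at most
$2$ in $\Aut(S)$, unless $S={\rm P}\Omega_8^+(q)$. Finally,
$\ol G^\sigma=S\,\ol T^\sigma$ for each $\sigma$-stable maximal torus $\ol T$.

We speak of the \emph{triality case} if
$\nu_{2'}\notin\ol G^\sigma\langle\varphi\rangle$.

\begin{lem}\label{center}
If $p=2$, then $|Z(G)|$ is odd. In the triality case, $Z(G)=1$.
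\end{lem}
\begin{proof}
As $Z(G)$ consists of scalars, it is a quotient of the Schur multiplier of $S$ on
which $\nu^2$ acts trivially. We refer to \cite[Sections~6.1 and~6.3]{GLS}. If $p=2$
and $\Out(S)$ is not a $2$-group, the multiplier has odd order unless $S$ is one of
$\PSL_3(4)$, $\PSU_6(2)$, ${\rm P}\Omega_8^+(2)$, ${}^2\!E_6(2)$, ${}^2\!B_2(8)$. For
these groups $|\Out(S)|_{2'}=3$, and the elements of order $3$ of $\Out(S)$ act
fixed point freely on the $2$-part of the multiplier. The multiplier of
${\rm P}\Omega_8^+(q)$ is a $2$-group on which triality acts fixed point freely.
\end{proof}

In these two cases we identify $p$-subgroups of $S$ with their unique lifts to $G$.

\subsection{An abelian unipotent subgroup}\label{XY}
Assume that $p=2$ or that we are in the triality case, and that $\ol G$ has type
$A_r$ with $r\geq3$, $D_r$ with $r\geq4$, or $E_6$. Choose a graph automorphism
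$\iota$ of $\ol G$ of order $2$ or $3$ with $\sigma,\mu\in\langle\iota,\varphi\rangle$.
We use Bourbaki's numbering of the simple roots, chosen in type $D_4$ so that $\iota$
moves $\alpha_4$. Let $\theta$ be the highest root. In the three respective types put
$$\beta:=\alpha_1,\qquad \beta:=\alpha_1+\dots+\alpha_{r-1},\qquad
\beta:=\alpha_1+\alpha_2+\alpha_3+\alpha_4.$$
Then $\langle\beta,\theta^\vee\rangle=1$, and the $\iota$-orbit $\Omega$ of $\beta$
consists of $|\iota|$ pairwise orthogonal roots. Writing $\ol X_\alpha$ for root
subgroups, put
$$X:=\ol X_\theta^{\,\sigma}\cong\F_q,\qquad
Y:=\Bigl(\prod_{\alpha\in\Omega}\ol X_\alpha\Bigr)^{\sigma}.$$
The group $X\times Y$ is elementary abelian.

\begin{lem}\label{heis}
Let $\lambda\neq1$ be a character of $X$.

{\rm (a)} Every extension of $\lambda$ to $X\times Y$ is a weight.

{\rm (b)} Suppose that $z\in H$ centralizes $X$ and induces an automorphism of order
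$o$ on $Y$, and that $z^o$ is trivial on $V_\lambda$. Then $z$ has a fixed vector in
$V_\lambda$.
\end{lem}
\begin{proof}
(a) The standard torus of $S$ is transitive on the non-trivial characters of $X$,
so $\lambda$ is a weight. Put
$Y':=(\prod_{\alpha\in\Omega}\ol X_{\theta-\alpha})^\sigma$. For
$\alpha,\alpha'\in\Omega$, the sum $\alpha+(\theta-\alpha')$ is a root only if
$\alpha=\alpha'$. So the commutator map $Y\times Y'\to X$ is a non-degenerate
$\F_q$-bilinear form. Hence $Y'$ permutes the extensions of $\lambda$ transitively.

(b) By the rational canonical form, a cyclic linear group has a regular orbit on
vectors. So some extension of $\lambda$ has a $\langle z\rangle$-orbit of length
$o$. Now apply (a) and Lemma~\ref{orbit}(a).
\end{proof}

\section{The groups of odd characteristic}

In this section $p$ is odd.

\subsection{Stable subgroups of odd order}

\begin{prp}\label{odd}
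Outside the triality case, $(G,V,n)$ has the $E1$-property.
\end{prp}
\begin{proof}
We verify the hypothesis of Proposition~\ref{criterion}. Let $C$ and $P$ be as
there, and let $\kappa\colon H\to\Aut(S)$ be the natural map. Let $su$ be the Jordan
decomposition of a generator of $\kappa(C)$. Call a closed subgroup of $\ol G$
\emph{stable} if it is stable under $\sigma$ and $\kappa(P)$.

The connected reductive group $\ol M:=C_{\ol G}(s)^\circ$ is stable and contains $s$
and $u$; see \cite[Section~14.1]{MT}. The Borel--Tits construction
\cite[30.3]{Hum} attaches to $\langle u\rangle$ a canonical parabolic subgroup
$\ol P$ of $\ol M$ whose unipotent radical $\ol R$ contains $u$. Being canonical,
$\ol P$ and $\ol R$ are stable. By Steinberg's theorem \cite[Theorem~25.5]{MT}, the
number of $\sigma$-stable maximal tori of $\ol P/\ol R$ is a power of $p$. The
$\sigma$-stable maximal tori of $\ol P$ above a given one form a single
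$\ol R^\sigma$-orbit. So $\ol P$ has an odd number of $\sigma$-stable maximal tori,
and the $2$-group $\kappa(P)$ fixes one of them, say $\ol T$. This is a maximal
torus of $\ol G$, and it contains $s\in Z(\ol M)$.

Write $\ol T=g\ol T_0g^{-1}$, where $\ol T_0$ is the standard torus. Every element of
the Weyl group has a $\varphi$-fixed representative. By the Lang--Steinberg theorem
we may therefore adjust $g$ by an element of $\ol T_0$ so that $g^{-1}\sigma(g)$ is
fixed by $\varphi$. Then $\varphi':=g\varphi g^{-1}\in\Aut_1(\ol G)$ commutes with
$\sigma$. It acts on $\ol T$ by $t\mapsto t^p$ and stabilizes all root subgroups
with respect to $\ol T$, hence also $\ol R$.

Put $D:=\ol T^\sigma\langle\varphi'\rangle\leq\Aut(S)$, so that
$SD=\ol G^\sigma\langle\varphi\rangle$. Let $b\in\Aut_1(\ol G)$ represent an element
of $\kappa(P)$. Then $[b,\varphi']$ is inner, centralizes $\ol T$, and commutes with
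$\sigma$. So it lies in $\ol T^\sigma$, and $\kappa(P)$ normalizes $D$. A power
automorphism of an abelian $2$-group has $2$-power order. Hence the $2'$-part of
$\varphi'\in D$ centralizes the Sylow $2$-subgroup of $\ol T^\sigma$, and $D$ has a
normal $2$-complement $D_0$.

The group $O_1:=\ol R^\sigma D_0$ has odd order, is normalized by $\kappa(P)$, and
contains $su$. It meets $S\nu_{2'}$, because $SD_0$ contains all elements of odd
order of $SD$. The linear elements of $\kappa^{-1}(O_1)$ form an extension of a
central group of scalars by a group of odd order. Their subgroup $O$ of elements of
odd order is normalized by $P$ and contains $C$. If $h\in Gn_{2'}$ maps into $O_1$,
then $h_{2'}\in O\cap Gn_{2'}$. So $O$ is as required.
\end{proof}

\subsection{The triality case}

\begin{prp}\label{triality}
In the triality case, $(G,V,n)$ has the $E1$-property.
\end{prp}
\begin{proof}
Here $\K=\R$ and $G=S={\rm P}\Omega_8^+(q)$. As
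$\Out(S)\cong S_4\times\langle\varphi\rangle$, we may assume that
$\nu=\iota\varphi^i$ with $|\iota|=3$. Let $\ell$ be the order of $\varphi^i$ on
$\F_q$. Then $|\nu|\in\{\ell,3\ell\}$, and $n^{|\nu|}=\varepsilon\in\{\pm1\}$.

Choose $c\in\F_q^*$ whose norm to the fixed field of $\varphi^i$ is $\varepsilon$,
and put $y:=\theta^\vee(c)n$. Then $y$ acts on $X$ with order $\ell$, so some
character $\lambda\neq1$ of $X$ has an orbit of length $\ell$. The element
$y^\ell=\theta^\vee(\varepsilon)n^\ell$ acts on $Y\cong\F_q^3$ as
$\varepsilon\iota^\ell$. The order $o$ of this map is $|\nu|/\ell$ if
$\varepsilon=1$, and $2|\nu|/\ell$ otherwise. In both cases $y^{\ell o}=1$. By
Lemmas~\ref{heis}(b) and~\ref{orbit}(a), $y$ has a fixed vector.
\end{proof}

\section{The groups of even characteristic}

In this section $p=2$ and $S$ is defined over $\F_q$ with $q=2^f$. For the Suzuki
and Ree groups this means $\sigma^2=\varphi^f$. As usual, $\varepsilon=-1$ indicates
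the twisted forms of $\PSL_m^\varepsilon(q)$ and $E_6^\varepsilon(q)$.

\subsection{A generic weight}
Let $\theta$ be the highest root. If $\ol G$ has type $C_r$ with $r\geq2$ or $F_4$,
let $\theta'$ be the highest short root, and put
$X:=(\ol X_\theta\ol X_{\theta'})^\sigma$ and $j:=x_\theta(1)x_{\theta'}(1)$.
Otherwise put $X:=\ol X_\theta^{\,\sigma}$ and $j:=x_\theta(1)$. Then $X$ is an
elementary abelian $\mu$-stable group, and $\mu$ fixes $j\in X$. Let $\ell$ be the
order of $\mu$ on $X$.

\begin{lem}\label{generic}
There is a weight $\lambda$ of $X$ with $\lambda(j)=-1$ whose
$\langle\mu\rangle$-orbit consists of $\ell$ linearly independent characters.
\end{lem}
\begin{proof}
It suffices to find a group $\Delta\leq\Aut(X)$ which fixes $j$ and contains the
action of $\mu$, and a weight $\lambda$ whose $\Delta$-orbit is regular and a basis
of $\Irr(X)$. Indeed, all members of this basis then take the same value on
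$j\neq1$.

Suppose that $S$ is neither $C_r(q)$, $r\geq2$, nor $F_4(q)$. Then $X\cong\F_q$,
with $\varphi$ acting by squaring and $\mu$ as a power of $\varphi$. All non-trivial
characters of $X$ are conjugate under the standard torus of $S$, so all are weights.
The normal basis theorem gives the claim, with $\Delta$ the Galois group.

In the remaining cases $X\cong\F_q\times\F_q$, and $f>1$ since $\Out(S)$ is not a
$2$-group. Let $\Delta$ be generated by
$\psi\colon x_\theta(a)x_{\theta'}(b)\mapsto x_\theta(b^2)x_{\theta'}(a)$. This is
the action of the exceptional graph automorphism if there is one, and
$\psi^2=\varphi$. By the normal basis theorem, $\Irr(X)$ is a free
$\F_2\Delta$-module on a character $\lambda_0$ which is trivial on one factor. The
standard torus has three orbits on the non-trivial characters of $X$, according to
the factors on which they are non-trivial. They are represented by $\lambda_0$,
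$\psi\lambda_0$ and $(1+\psi+\psi^{f+1})\lambda_0$, so one of these is a weight.
Each is a free generator, as $(1+\psi+\psi^{f+1})^2=1$.
\end{proof}

We fix such a weight $\lambda$.

\subsection{Modification of $\nu$}
Either $\mu^\ell=1$, or $\mu^\ell$ is induced by a symmetry of a simply laced Dynkin
diagram. The group $\ol G^\sigma/S$ is cyclic of odd order. It is trivial unless $S$
is $\PSL_m^\varepsilon(q)$ with $m=3$ or $m\geq5$, or $E_6^\varepsilon(q)$. In these
cases it is inverted by the graph automorphism $\iota$ of $\ol G$, and it is covered
by the elements $\eta(c)$ with $c^{q-\varepsilon}=1$, defined as follows. In type
$A$, let
$$\eta(c):=\diag(c,1,c)\ \ (m=3),\qquad
\eta(c):=\diag(1,c,1,\dots,1,c,1)\ \ (m\geq5).$$
In type $E_6$, let $\eta:=\omega_1^\vee-\omega_6^\vee$, a coweight outside the coroot
lattice. In each case $\iota$ inverts $\eta(c)$, and $\theta(\eta(c))=1$. Except for
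$m=3$, the root $\beta$ of Subsection~\ref{XY} is defined, and
$\beta(\eta(c))=c^{\pm1}$.

If $\mu^\ell=\iota$, then $\mu$ acts fixed point freely on $\ol G^\sigma/S$, so $\nu$
is conjugate to $\mu$ in $\Out(S)$. By the Schur--Zassenhaus theorem, the same holds
if the order of $\nu$ in $\Out(S)$ is prime to $|\ol G^\sigma/S|$. We may thus
assume one of the following.
\begin{itemize}
\item[(i)] $\nu=\mu$.
\item[(ii)] $\nu=t\mu$ with $t=\eta(c)$ and $\mu^\ell=1$. If
$S=\PSL_3^\varepsilon(q)$, then $t$ is a $3$-element. If $\K=\C$, then
$S=\PSL_m^\varepsilon(q)$ with $m\geq5$.
\end{itemize}
In both cases $\nu$ acts on $X$ as $\mu$ does. Put $o:=|\nu^\ell|$. In case (i) we
have $o\leq3$. In case (ii) we have $\nu^\ell\in\langle t\rangle$, and $o$ is odd.

\subsection{The generic case}

\begin{prp}\label{even}
If $o=1$ or $S\neq\PSL_3^\varepsilon(q)$, then $(G,V,n)$ has the $E1$-property.
\end{prp}
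\begin{proof}
If $o>1$, the group $Y$ of Subsection~\ref{XY} is defined, and
$\langle\nu^\ell\rangle$ acts faithfully on it.

Suppose that $o=2$. Then $\nu=\mu$ has order $2\ell$, and $n^{4\ell}=1$. The group
$Y$ is $\F_q\times\F_q$ or $\F_{q^2}$. By the normal basis theorem, it is a regular
module over $\F_2$ for the group $\langle\iota,\varphi\rangle$ of order $2f$. All its
characters are weights by Lemma~\ref{heis}(a). Apply Lemma~\ref{orbit}(b) to $n$ and
a free generator of $\Irr(Y)$.

Suppose that $o$ is odd, and put $z:=n^{2\ell}$. Then $z^o=\pm1$. If $z^o=1$, then
$z$ has a fixed vector in $V_\lambda$. This is trivial for $o=1$, and otherwise
follows from Lemma~\ref{heis}(b). So Lemma~\ref{orbit}(b) applies.

Now let $z^o=-1$. Then $(jz)^o$ is trivial on $V_\lambda$, and in the same way $jz$
has a fixed vector in $V_\lambda$. By Lemma~\ref{basic}(a), $n^{\ell o}$ is
antilinear, so $\K=\C$ and $\ell$ is odd. We have $S\neq\SL_2(q)$. Otherwise
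$J:=n^\ell$ centralizes $G$ and $J^2=-1$, and Corollary~\ref{twopower} for
$(G,V,J)$ yields $g\in G$ such that $g^2$ has eigenvalue $-1$. But then $G$ has an
element of order $4$, which is false.

We claim that $j=v^2$ for some $v\in C_S(\nu)$. As $|\mu|$ is prime to $6$, $\mu$ is
a field automorphism, and it centralizes the group of the same type as $S$ over a
subfield $\F_{q_0}$. In case (ii), $\nu$ still centralizes the subgroup
$\SL_{m-2}^\varepsilon(q_0)$ on the coordinates other than $2$ and $m-1$, which
contains $j$. In either case, $j$ lies in a subsystem subgroup of $C_S(\nu)$ of type
$\SL_3(2)$, $\SU_3(q_0)$, ${}^2\!B_2(2)$ or $\Sp_4(2)$. In the first three, every
involution is a square. In the last,
$j=(x_{\theta-\theta'}(1)x_{2\theta'-\theta}(1))^2$. This proves the claim.

The lift of $v$ of order $4$ commutes with $n$. Thus $y:=(vn)^2=jn^2$ satisfies
$y^\ell=jz$, and the $\langle y\rangle$-orbit of $\lambda$ has length $\ell$. By
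Lemmas~\ref{orbit}(a) and~\ref{basic}(b), $vn$ has a fixed vector.
\end{proof}

\subsection{The linear and unitary groups of degree $3$}

\begin{prp}\label{three}
If $S=\PSL_3^\varepsilon(q)$ and $o>1$, then $(G,V,n)$ has the $E1$-property.
\end{prp}
\begin{proof}
Let $U$ be the standard Sylow $2$-subgroup, of order $q^3$ and with center $X$. Every
non-trivial character of $X$ is a weight. It lies under a unique irreducible
character of $U$, which has degree $q$ and vanishes outside $X$.

Suppose first that $o=2$. Then $\nu=\mu$ and $\mu^\ell=\iota$. As $2\ell$ is not a
power of $2$, we have $\ell\geq3$ and $q\geq8$. Since $U/X$ is a regular
$\F_2\langle\iota,\varphi\rangle$-module, there is $u\in U$ with
$w:=u\mu(u)\cdots\mu^{2\ell-1}(u)\notin X$. Put $y:=un$ and $g:=y^\ell$. Then
$g^2=\pm w$. The element $g^4=w^2\in X$ commutes with $y$, so it is fixed by $\mu$.
Hence the weight $\lambda':=\lambda\cdot{}^\mu\lambda$ is trivial on $g^4$, and its
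orbit has length $\ell$ because $\ell\geq3$. On $V_{\lambda'}$ we have $g^4=1$ and
$\tr(g^2)=0$. Moreover $|C_{U/X}(g)|=q$. By Lemma~\ref{trace}, the fixed space of $g$
in $V_{\lambda'}$ has dimension at least
$$\tfrac14(1-2q^{-1/2})\dim V_{\lambda'}>0.$$
So $y$ has a fixed vector by Lemma~\ref{orbit}(a).

Suppose now that $o$ is odd. Then we are in case (ii), $\K=\R$, and $z:=n^{2\ell}$
has order $o$. By Lemma~\ref{orbit}(b), it suffices to find a fixed vector of $z$ in
$V_\lambda$. Assume that there is none. The non-trivial powers of $z$ act fixed point
freely on $U/X$, so Lemma~\ref{trace} forces $1-(o-1)/q\leq0$. As $o$ is a power of
$3$ dividing $q-\varepsilon$ and $S$ is simple, we obtain $o=q+1=9$. Thus
$G=S=\PSU_3(8)$.

The element $z$ centralizes the subgroup $K\cong\SL_2(8)$ belonging to $\pm\theta$.
The standard torus $T_K$ of $K$, of order $7$, is transitive on the non-trivial
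characters of $X$. So $X$, and hence $K$, acts trivially on the fixed space of $z$.
The group $\langle z\rangle\times T_K$ permutes the $63$ non-trivial linear
characters of $U$ regularly. If one of them occurred in $V_\C$, then $V_\C$ would
contain the regular module of this group, and $T_K$ would move a fixed vector of $z$.
So none occurs, and $\dim V\equiv\dim V^U\pmod{56}$.

Now $\dim V^U\leq2$ by Harish-Chandra theory, as the Weyl group has order $2$. The
non-trivial character degrees of $\PSU_3(8)$ are $56$, $57$, $133$, $399$, $456$,
$512$, $513$, $567$; see \cite{Atlas}. Hence $\dim V\in\{56,57\}$. The characters of
these degrees have Frobenius--Schur indicators $-1$ and $0$, a contradiction.
\end{proof}

Propositions~\ref{odd}, \ref{triality}, \ref{even} and~\ref{three} prove
Theorem~\ref{quasi}, and with it Theorem~\ref{A}.

\section{The reduction to quasisimple groups}

We prove both parts of Theorem~\ref{B} at once. Fix $e$, and let $\pi$ be the set of
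prime divisors of $2e$. Let $k\geq1$, and let $y$ be an isometry of finite order.
\begin{itemize}
\item For part (a), call $k$ \emph{critical} if $\gcd(e,2^k+1)>1$, and call $y$
\emph{good} if it has a fixed vector.
\item For part (b), call $k$ \emph{critical} if $2^k+1$ is a $\pi$-number, and call
$y$ \emph{good} if $y_{2'}$ has a fixed vector.
\end{itemize}
In both parts, elements with a fixed vector are good, and so are powers and tensor
products of good elements.

\begin{prp}\label{reduction}
Let $(G,V,n)$ be a triple over $\K$ such that $H/G$ is a $\pi$-group and
$2^{k+1}\nmid\dim_\R V$ for all critical $k$. Then $Gn$ contains a good element.
\end{prp}
\begin{proof}
We prove this first for all complex and then for all real triples, each time by
induction on $\dim V$ and then on $|G|$. The $\pi$-part of an element of $Gn$ lies in
$Gn$, so we may assume that $n$ is a $\pi$-element. The case $\dim_\K V=1$ is
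clear. Otherwise choose $N\leq G$ minimal among the non-scalar normal subgroups of
$H$ contained in $G$.

\smallskip
\emph{Case 1: $V$ is not a homogeneous $N$-module.} Let $V_1$ be a homogeneous
component and $G_1$ its stabilizer in $G$. Then $V$ is induced from $V_1$, so $G_1$
acts absolutely irreducibly and non-trivially on $V_1$, and $\dim V_1$ divides
$\dim V$. As $G$ is transitive on the components, some $\pi$-element $y\in Gn$
stabilizes $V_1$. Apply induction to $(G_1,V_1,y)$.

\smallskip
From now on, $V$ is a multiple of an irreducible $\K N$-module $W$. Put
$D:=\End_{\K N}(W)$.

\smallskip
\emph{Case 2: $D=\K$ and $W\neq V$.} Write $V=W\otimes M$ as in
Lemma~\ref{basic}(c). Let $G_M$ be the group of all isometries $g_M$ occurring in
factorizations of elements $g\in G$, where we require $\det(g_M)=1$ if $\K=\C$. It is
finite, absolutely irreducible, normalized by $n_M$, and contains $-1$ if $\K=\R$.
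If $h\in Gn$ is a $\pi$-element, so are $h_W$ and $h_M$, as their scalar powers equal
$\pm1$.

By induction applied to $(G_M,M,n_M)$, there is $h=h_W\otimes h_M\in Gn$ with $h_M$
good. Passing to an odd power, we may assume that $h$ is a $\pi$-element. By
induction applied to $(N,W,h_W)$, there is $u\in N$ with $uh_W$ good. Then $uh$ is
good.

\smallskip
\emph{Case 3: $\K=\R$ and $D\cong\C$.} The center of the algebra spanned by $N$ makes
$V$ a complex space, on which $H$ acts by linear and antilinear maps. As
$\End_{\R G}(V)=\R$, the linear elements of $G$ form a subgroup $G_0$ of index $2$,
which is irreducible over $\C$. So $Gn$ contains an antilinear $\pi$-element $y$.
Apply the complex case to $(G_0,V,y)$.

\smallskip
\emph{Case 4: $\K=\R$ and $D$ is the quaternion algebra.} Then
$V_\C=W'\otimes M$ for an irreducible $\C N$-module $W'$. Complex conjugation on
$V_\C$ has the form $J_{W'}\otimes J_M$, with antilinear isometries of square $-1$.
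Each $h\in H$ factors as $h_{W'}\otimes h_M$, with linear isometries commuting with
$J_{W'}$ and $J_M$, uniquely up to a common sign. Let $G_M$ be the group of all $g_M$
with $g\in G$.

Both $W'$ and $M$ have even complex dimension, so $\dim_\R W'$ and $\dim_\R M$ divide
$\dim_\R V$. As in Case~2, apply the complex case to $(G_M,M,J_Mn_M)$ and then to
$(N,W',J_{W'}h_{W'})$. We obtain $y\in Gn$ such that $J_My_M$ and $J_{W'}y_{W'}$ are
good. In part (b), this says that $y_M$ and $y_{W'}$ are good. In part (a), their
squares have eigenvalue $-1$. As they commute with $J_M$ and $J_{W'}$, each has both
eigenvalues $\pm\sqrt{-1}$. In either part, $y$ is good.

\smallskip
We are left with the case that $N$ is absolutely irreducible, and by induction we may
assume that $N=G$. Then $G/Z(G)$ is a chief factor of $H$. By Lemma~\ref{basic}(b),
we may also assume that $\dim_\C V$ is even if $\K=\C$. In that case $k=1$ is not
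critical, and so $3\notin\pi$.

\smallskip
\emph{Case 5: $G/Z(G)$ is an elementary abelian $r$-group.} Then $\dim_\K V=r^k$ and
$|G/Z(G)|=r^{2k}$ for some $k\geq1$, and $Z(G)$ contains a scalar of order $r$. Hence
$r=2$ for both fields. The element $n$ acts irreducibly on $G/Z(G)$ and preserves
the commutator form. So it induces a cyclic group of order $m>1$ dividing $2^k+1$,
which is semiregular on the non-trivial elements; see \cite[II.9.23]{Hup}.

If $\K=\R$, the Frobenius--Schur formula shows that exactly $2^{k-1}(2^k-1)$ cosets
of $Z(G)$ consist of elements of order $4$. This number is prime to $m$, a
contradiction.

So $\K=\C$ and $\dim_\R V=2^{k+1}$, whence $k$ is not critical. As $m$ is a
$\pi$-number, we are in part (b), and $m<2^k+1$. Put $s:=n_{2'}$. Then $s^m$ has odd
order and centralizes $Z(G)$ and the $2$-group $G/Z(G)$. So it centralizes $G$, and
$s^m=1$ by Lemma~\ref{basic}(a). By Lemma~\ref{trace}, the fixed space of $s$ has
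dimension at least $(2^k-(m-1))/m>0$. Thus $n$ is good.

\smallskip
\emph{Case 6: $G/Z(G)$ is non-abelian.} By minimality $G$ is perfect. So it is a
central product of quasisimple groups $L_1,\dots,L_r$, permuted cyclically by $n$.

Suppose first that $V=W_1\otimes\dots\otimes W_r$ with absolutely irreducible
$\K L_i$-modules $W_i$, which always holds if $\K=\C$. By Schur's lemma,
\begin{equation}\label{cyc}
n(w_1\otimes\dots\otimes w_r)=a_rw_r\otimes a_1w_1\otimes\dots\otimes a_{r-1}w_{r-1}
\end{equation}
for isometries $a_i\colon W_i\to W_{i+1}$ (indices modulo $r$), antilinear if
$\K=\C$. Put $a:=a_r\cdots a_1$ and $b_i:=a_{i-1}\cdots a_1$. For $w\in W_1$,
consider $\xi:=w\otimes b_2w\otimes\dots\otimes b_rw$.

If $\K=\C$ and $r$ is even, then $a$ is linear. For an eigenvector $w$, the line
$\C\xi$ is $n$-stable, so $n$ has a fixed vector. Otherwise $(L_1,W_1,a)$ is a
triple, and $a$ acts on $L_1$ as $n^r$ does. By Theorem~\ref{quasi}, there is
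$u\in L_1$ such that $ua$ has a fixed vector $w$. Then $un$ fixes $\xi$.

In the remaining case, $\K=\R$ and $V_\C=W_1\otimes\dots\otimes W_r$ with symplectic
$\C L_i$-modules $W_i$, and $r$ is even. Equation~\eqref{cyc} holds on $V_\C$ with
linear maps $a_i$ preserving the symplectic forms. So $a$ has linearly independent
eigenvectors $w,w'$ with mutually inverse eigenvalues. Put
$\xi:=w\otimes b_2w'\otimes b_3w\otimes\dots\otimes b_rw'$. Then $n^2\xi=\xi$, and
$\xi$ and $n\xi$ are linearly independent. Hence $\xi+n\xi$ is a fixed vector of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Proposition~\ref{reduction} provides a good element $y\in Gn$. This proves (a). In
(b), the group $H/G$ has odd order, so that $y_{2'}\in Gn$.
\end{proof}

\section{The counterexamples}

Let $m:=2^k+1$, let $E$ be the extraspecial group $2^{1+2k}_-$, and let $W$ be its
faithful irreducible complex module. It has dimension $2^k$ and is symplectic, so $E$
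lies in the compact symplectic group $\Sp(W)$.

\begin{lem}\label{extra}
There is $z\in\Sp(W)$ of order $m$ which normalizes $E$ and has no fixed vector, such
that for $m\nmid i$ every element of $Ez^i$ is conjugate to $\pm z^i$.
\end{lem}
\begin{proof}
Identify $E/Z(E)$ with $\F_{4^k}$, with the quadratic form
$v\mapsto{\rm Tr}_{\F_{2^k}/\F_2}(v^m)$. Multiplication by an element of order $m$ is
an isometry, and it lifts to an automorphism of $E$ of order $m$. This is induced by
an element $z\in\Sp(W)$, unique up to sign, and we choose $z$ of order $m$. For
$m\nmid i$, the element $z^i$ acts fixed point freely on $E/Z(E)$, which gives the
statement on $Ez^i$.

The average of $\tr(y^2)$ over $y\in Ez^i$ is the trace of $z^i$ on $(S^2W)^E=0$
minus its trace on the trivial module $(\Lambda^2W)^E$. Hence $\tr(z^{2i})=-1$ for
$m\nmid i$. So the fixed space of $z$ has dimension $(2^k-(m-1))/m=0$.
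\end{proof}

\begin{proof}[Proof of Theorem~\ref{Csharp}]
Write $d=2^{k+1+b}d'$ with $d'$ odd. Let $Q_8\leq Q_{16}\leq\SU(2)$ be the quaternion
groups. Let $A$ be $S_3^b\times(C_2\wr C_{d'})$ in case (a), and
$D_8^b\times(C_2\wr C_{d'})$ in case (b). The tensor product of the reflection
representations of the dihedral factors and the natural monomial representation of
$C_2\wr C_{d'}$ is an irreducible $\C A$-module $W'$ of real type and dimension
$2^bd'$. The module $W\otimes\C^2\otimes W'$ of $\Sp(W)\times\SU(2)\times A$ has two
symplectic factors, so it has a real form $V$, of dimension $d$. The subgroup
$E\times Q_8\times A$ is absolutely irreducible on $V$.

(a) Let $r$ be a prime dividing $\gcd(e,m)$, and let $c\in Q_{16}\setminus Q_8$. Let
$G$ be the image of $E\times Q_8\times A$, and put $n:=z^{m/r}\otimes c\otimes1$. Then
$n^{2r}\in G$, and so $n^e\in G$. An eigenvalue of an element of $Gn$ is a product of
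three roots of unity. The first has order dividing $2r$ by Lemma~\ref{extra}. The
second has order $4$ or $8$. The order of the third is not divisible by $4$, as the
Sylow $2$-subgroups of $A$ are elementary abelian. So the product is not $1$.

(b) Let $G$ be the image of $E\langle z^e\rangle\times Q_8\times A$, and put
$n:=z\otimes1\otimes1$. Then $n^e\in G$. The first tensor factor of an element of
$Gn$ lies in $Ez^i$ with $i\equiv1\pmod e$, so $i$ is prime to $m$. By
Lemma~\ref{extra}, the order of each of its eigenvalues is divisible by a prime
divisor of $m$. The other two factors have order prime to $m$. So no element of $Gn$
has eigenvalue $1$.
\end{proof}

\end{document}
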